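\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\X}{\mathcal X}
\newcommand{\XX}{\mathbf X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lcx}{\le_{\rm cx}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newenvironment{axiom}[2]{\par\medskip\noindent\textbf{Axiom #1 (#2).}\ }{\par\medskip}

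\begin{document}

\title{Anonymized Risk Sharing under a Single Participation Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiao, Kou, Liu and Wang characterized conditional mean risk sharing by two anonymity axioms and two fairness axioms. We determine which participation constraints can replace the fairness axioms, among rules that charge nothing to an agent who brings no risk. For integrable risks, acceptability to one risk-averse expected utility agent suffices exactly when the utility function is not positively homogeneous. For an arbitrary convex risk-averse preference, we prove that the characterization holds if and only if no quota-share rule refutes it. For non-negative losses, including those with infinite mean, every other actuarially fair anonymized rule hands some agent a mean-preserving spread of her own loss.
\end{abstract}

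\section{Introduction}

A risk sharing rule divides the total loss of a pool among its members. Under \emph{conditional mean risk sharing} (CMRS), each member pays the conditional expectation of her own loss given the total. The rule appears in \citet{LM94} and was developed by \citet{DD12}; see \citet{DDR22} for its use in peer-to-peer insurance.

The axiomatic foundation of CMRS is due to \citet{JKLW}. Their Theorem 1 states that, on $L^1$ and on $L^1_+$, CMRS is the only rule satisfying actuarial fairness, risk fairness, risk anonymity and operational anonymity. They motivate the two fairness axioms as participation constraints, for a risk-neutral agent and for an agent who fears bankruptcy. Their Theorems 3 and 4 use instead the participation of all risk-averse agents. Later axiomatic work treats quantile-based rules \citep{DRCD23}, uniform and linear rules \citep{DKV24}, and mechanisms with frictions \citep{GPW24}. The last paper obtains robust and subjective versions of CMRS, with backtracking among its assumptions.

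These results leave open whose participation forces CMRS. A platform may have no risk-neutral members and no members near bankruptcy, and it could hope to serve its actual clientele with another rule. We keep the two anonymity axioms, require that an agent without risk pays nothing, and ask only that the rule be acceptable for one given preference.

For expected utility on $L^1$, CMRS is then the only possible rule unless the utility function is linear on each side of zero (Theorem \ref{th:EU}). One choice of utility function gives the theorem of \citet{JKLW} on $L^1$. It is natural to conjecture that any strictly risk-averse preference will do, at least under actuarial fairness. This is false on $L^1$ (Proposition \ref{prop:RDU}), and our main result describes all exceptions among convex risk-averse preferences: if some rule other than CMRS is acceptable, then a \emph{quota-share} rule other than CMRS is acceptable at some total risk (Theorem \ref{th:main}). As an application, risk fairness is the case $p=\infty$ of a scale of axioms on the upper semideviation of order $p$, and these characterize CMRS exactly for $p>1$ (Corollary \ref{cor:semi}). For non-negative losses the conjecture is true under actuarial fairness (Theorem \ref{th:pos}). That result weakens risk fairness in the theorem of \citet{JKLW} on $L^1_+$ and removes the assumption of finite means.

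Mathematically, we study operators that fix a given random variable and never increase risk. The classical results of this kind are those of \citet{D65} and \citet{A66} on contractive projections in $L^p$; see \citet{R01} for extensions to other function spaces. We borrow from this literature the idea of differentiating at a fixed point, which also underlies gradient capital allocation \citep{K05}. Our operators need not be projections, and our preferences need not be smooth or come from a norm. The proof of Theorem \ref{th:main} combines the comonotonic improvement of \citet{LM94} with the Hahn--Banach and Krein--Milman theorems.

Section \ref{sec:frame} sets out the framework. Sections \ref{sec:EU}, \ref{sec:gen} and \ref{sec:pos} treat expected utility, general preferences and non-negative losses. All proofs are in the appendices.

\section{Risk Sharing Rules and Axioms}\label{sec:frame}

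\subsection{Notation and Definitions}

Fix a probability space $(\Omega,\mathcal F,\p)$ carrying a non-constant random variable, and an integer $n\ge3$. Random variables represent losses, and relations between them hold almost surely. We write $\sup X$ for the essential supremum, $\|X\|$ for the $L^1$ norm, $x_+=\max\{x,0\}$ and $x_-=(-x)_+$. For integrable $X$ and $Y$, the convex order $X\lcx Y$ means that $\E[\phi(X)]\le\E[\phi(Y)]$ for all convex $\phi$. The word ``increasing'' has its weak sense.

The domain $\X$ is $L^1$ or $L^q_+$ with $q\in[0,\infty]$, where $L^0_+$ consists of all finite non-negative random variables. For $\XX=(X_1,\dots,X_n)\in\X^n$, put $S^\XX=\sum_iX_i$. A \emph{rule} assigns to each $\XX$ an allocation $\mathbf A^\XX=(A_1^\XX,\dots,A_n^\XX)\in\X^n$ with $\sum_iA_i^\XX=S^\XX$. CMRS is the rule $A_i^\XX=\E[X_i|S^\XX]$. A list of axioms \emph{characterizes CMRS} if CMRS satisfies them and no other rule does.

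A \emph{preference} is a reflexive and transitive relation $\succeq$ on $L^1$, where $X\succeq Y$ means that the loss $X$ is at least as good as $Y$. It is \emph{risk-averse} if $X\succeq Y$ whenever $X\le Y$ or $X\lcx Y$. It is \emph{strictly risk-averse} if, in addition, $Y\succeq X$ fails whenever $X\lcx Y$ and the two distributions differ. It is \emph{convex} if each set
\[
K_Y=\{X\in L^1:X\succeq Y\}
\]
is convex and closed in $L^1$. Preferences need not be complete. In particular, unanimity among any family of convex risk-averse agents is again a convex risk-averse preference.

\subsection{Axioms}

The first five conditions come from \citet{JKLW}. Each is required for all $\XX\in\X^n$ and all agents.

\begin{axiom}{AF}{Actuarial fairness} $\E[A_i^\XX]=\E[X_i]$, where both sides may be infinite if $q<1$.\end{axiom}
\begin{axiom}{RF}{Risk fairness} $A_i^\XX\le\sup X_i$.\end{axiom}
\begin{axiom}{RA}{Risk anonymity} $A_i^\XX$ is $\sigma(S^\XX)$-measurable.\end{axiom}
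\begin{axiom}{OA}{Operational anonymity} Replacing $(X_i,X_j)$ by $(X_i+X_j,0)$, for $i\neq j$, leaves $A_k^\XX$ unchanged for $k\ne i,j$.\end{axiom}
\begin{axiom}{ZP}{Zero preserving} If $X_i=0$, then $A_i^\XX=0$.\end{axiom}

Axiom ZP follows from AF and RF. Given OA, it says that two merging agents receive the sum of their former allocations. Our participation constraint refers to a given preference $\succeq$.

\begin{axiom}{IR}{Individual rationality} $A_i^\XX\succeq X_i$.\end{axiom}

By Jensen's inequality, CMRS satisfies IR for every risk-averse preference. Axioms AF and RF together are IR for the preference
\begin{equation}\label{eq:AFRF}
X\succeq Y\iff \E[X]\le\E[Y]\ \text{ and }\ \sup X\le\sup Y,
\end{equation}
because the inequalities $\E[A_i^\XX]\le\E[X_i]$ add up to an equality.

The following reduction is essentially contained in the proofs of \citet{JKLW}. For $S\in\X$, let $\cD_S=\{X\in\X:S-X\in\X\}$.

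\begin{lemma}\label{lem:add}
A rule satisfies OA and ZP if and only if, for each $S\in\X$, there is a map $T_S:\cD_S\to\X$ such that
\begin{enumerate}[(i)]
\item $A_i^\XX=T_SX_i$ for all $i$ whenever $S^\XX=S$;
\item $T_SS=S$, and $T_S(X+Y)=T_SX+T_SY$ whenever $X,Y,X+Y\in\cD_S$.
\end{enumerate}
\end{lemma}

We call a map $T$ \emph{acceptable} if $TX\succeq X$ throughout its domain. Thus IR means that every $T_S$ is acceptable, and it is enough to impose IR on one of the $n$ positions. Different totals are unrelated in Lemma \ref{lem:add}. To construct a rule other than CMRS, it therefore suffices to give $T_S$ for one $S$ and to use CMRS at all other totals.

\subsection{An Illustrative Example}

Axiom ZP cannot be omitted, even for exponential utility. When $S=S^\XX$ is bounded, consider the equilibrium allocation of \citet{B80},
\[
A_i^\XX=\pi(X_i)+\frac{S-\pi(S)}{n},\qquad \pi(X)=\frac{\E[Xe^{S/n}]}{\E[e^{S/n}]},
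\]
and use CMRS otherwise. This rule satisfies RA and OA. Write $A=A_i^\XX$. For bounded $S$, the variable $e^{A}$ is proportional to $e^{S/n}$ and $\pi(X_i-A)=0$, so
\[
\E[e^{X_i}]\ge\E[e^{A}(1+X_i-A)]=\E[e^{A}].
\]
Hence IR holds for the utility function $1-e^{-x}$. The rule violates ZP, since it makes agents without risk act as insurers.

\section{A Characterization via One Utility Function}\label{sec:EU}

A \emph{utility function} is an increasing concave function $u:\R\to[-\infty,\infty)$ with $u(0)=0$ that is finite near $0$ and strictly increasing where it is finite. Its argument is the change in wealth, and the value $-\infty$ represents bankruptcy. The expected utility preference is given by $X\succeq Y\iff\E[u(-X)]\ge\E[u(-Y)]$. We call $u$ \emph{positively homogeneous} if it is finite and linear on each of $(-\infty,0]$ and $[0,\infty)$.

\begin{theorem}\label{th:EU}
Let $\X=L^1$, and let $\succeq$ be the expected utility preference of a utility function $u$. Axioms IR, ZP, RA and OA characterize CMRS if and only if $u$ is not positively homogeneous.
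\end{theorem}

Take $u(x)=x$ for $x\ge-1$ and $u(x)=-\infty$ for $x<-1$. Axioms AF and RF imply ZP and IR for this $u$, so Theorem \ref{th:EU} contains Theorem 1 of \citet{JKLW} on $L^1$. Any exponential, logarithmic or power utility, at any one fixed positive wealth level, serves equally well. Neither fairness axiom is assumed. A platform satisfying ZP, RA and OA gains no freedom from knowing that all its members have such a utility function.

\section{General Preferences}\label{sec:gen}

\subsection{The Quota-Share Criterion}

In a quota-share arrangement, each agent pays a fixed amount plus a fixed fraction of the total. Accordingly, a \emph{quota-share operator for} $S\in L^1$ is a map $Q:L^1\to L^1$ of the form
\begin{equation}\label{eq:QS}
QX=\E[Z_0X]+\E[Z_1X]\,S,\qquad\text{with } Z_0,Z_1\in L^\infty\text{ and }QS=S.
\end{equation}
The mean proportional rule and, for bounded $S$, the covariance rule are of this form. The conditional expectation $\E[\,\cdot\,|S]$ is of this form exactly when $S$ takes at most two values.

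\begin{theorem}\label{th:main}
Let $\X=L^1$, and let $\succeq$ be a convex risk-averse preference. The following are equivalent.
\begin{enumerate}[(a)]
\item Axioms IR, ZP, RA and OA characterize CMRS.
\item For every $S\in L^1$, every acceptable quota-share operator for $S$ equals $\E[\,\cdot\,|S]$.
\end{enumerate}
\end{theorem}

The content of the theorem is that (b) implies (a). A rule satisfying ZP, RA and OA may depend on the realized total in an arbitrarily nonlinear way, and no continuity is assumed. Nevertheless only operators of rank at most two have to be examined. The theorem covers \eqref{eq:AFRF} and any family of agents. It also covers the setting in which AF is kept, by adding a risk-neutral agent to the family.

The proof starts from an acceptable operator $T$ with $TS=S$ and considers the risks that $T$ does not improve irreversibly. We show that $S$ lies in the closed span of the constants and of such risks that cannot be split further comonotonically. Each unsplittable risk carries an acceptable quota-share operator, so by (b) it is two-valued. On two-valued risks, (b) determines both $T$ and its adjoint.

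\subsection{Semideviations and Rank-Dependent Utility}

For $p\in[1,\infty]$, let $\sigma_p(X)=\|(X-\E[X])_+\|_{L^p}\in[0,\infty]$ be the upper semideviation of order $p$; see \citet{F03}.

\begin{axiom}{RF$_p$}{Risk fairness of order $p$} $\sigma_p(A_i^\XX)\le\sigma_p(X_i)$.\end{axiom}

Under AF, Axiom RF$_\infty$ is RF, and RF$_2$ says that the semivariance does not increase.

\begin{corollary}\label{cor:semi}
Let $\X=L^1$ on an atomless space. Axioms AF, RF$_p$, RA and OA characterize CMRS if and only if $p>1$.
\end{corollary}

Next we consider rank-dependent utility \citep{Q82,Y87}. For a utility function $u$, write
\begin{equation}\label{eq:v}
v(x)=-u(-x),\qquad a=\lim_{x\to-\infty}\frac{v(x)}x,\qquad b=\lim_{x\to\infty}\frac{v(x)}x .
\end{equation}
Thus $v$ is convex, and $0\le a\le b\le\infty$ are the extreme marginal utilities. Let $h:[0,1]\to[0,1]$ be continuous, increasing and concave, with $h(0)=0$ and $h(1)=1$. The agent prefers smaller values of
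\[
\rho(X)=\int_0^1v(q_X(1-t))\dd h(t),
\]
where $q_X$ is the quantile function of $X$. This preference is risk-averse \citep{CKS87}.

\begin{proposition}\label{prop:RDU}
Let $\X=L^1$ on an atomless space. Suppose that $u$ is finite and $h$ is not the identity. Then IR, ZP, RA and OA do not characterize CMRS. Together with AF, they characterize CMRS if and only if $a=0$ or $b=\infty$.
\end{proposition}

For example, $u(x)=x$ and $h(t)=2t-t^2$ give a strictly risk-averse agent who accepts an actuarially fair rule other than CMRS. Strict risk aversion is therefore not enough on $L^1$.

The next example, verified in Appendix \ref{app:gen}, shows that convexity cannot be removed from Theorem \ref{th:main}.

\begin{example}\label{ex:nonconvex}
Let $\Omega=\{1,2,3\}$ with equal probabilities, $\alpha_+(X)=\max X-\E[X]$ and $\alpha_-(X)=\E[X]-\min X$. Let $X\succeq Y$ if $f(X)\le f(Y)$ for each of the functionals
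\[
f=\E,\qquad f=\E+\tfrac12\max\{\alpha_+,\alpha_-\},\qquad f=\E+\tfrac12\min\{\alpha_+,\alpha_-\}.
\]
This preference is risk-averse and the sets $K_Y$ are closed. It satisfies (b) but not (a).
\end{example}

\section{Non-negative Losses}\label{sec:pos}

For non-negative losses, RF is needed only when the allocation is a mean-preserving spread of the initial loss.

\begin{axiom}{WRF}{Weak risk fairness} If $X_i$ is bounded and $X_i\lcx A_i^\XX$, then $A_i^\XX\le\sup X_i$.\end{axiom}

Axiom WRF follows from RF. It also follows from IR for any strictly risk-averse preference, convex or not.

\begin{theorem}\label{th:pos}
Let $\X=L^q_+$ with $q\in[0,\infty]$. Axioms AF, WRF, RA and OA characterize CMRS. In particular, on $L^1_+$, Axioms AF, IR, RA and OA characterize CMRS for every strictly risk-averse preference.
\end{theorem}

Thus any other rule satisfying AF, RA and OA fails at one pool for all strictly risk-averse agents at once. The proof shows that the failure occurs for a loss of the form $\min\{S,c\}$, and it rests on the optimality of deductibles \citep{A63}. The case $q=0$ gives an axiomatic basis for CMRS with infinite means, whose properties have recently been studied by \citet{MCL26} and \citet{CM26}.

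For expected utility we can also decide when AF is dispensable.

\begin{proposition}\label{prop:pos}
Let $\X=L^1_+$ on an atomless space, and let $\succeq$ be the expected utility preference of $u$. Axioms IR, ZP, RA and OA characterize CMRS if and only if $b<\infty$ in \eqref{eq:v} and $u$ is not linear on any interval $[-\delta,0]$ with $\delta>0$.
\end{proposition}

When $b=\infty$, the failure comes from losses with expected utility $-\infty$, on which IR places no restriction.

\begin{remark}
In Theorems \ref{th:EU}--\ref{th:pos}, the uniqueness proofs use RA only in the last step. The remaining assumptions already give $\E[A_i^\XX|S^\XX]=\E[X_i|S^\XX]$. For integrable risks, every rule satisfying them is therefore dominated by CMRS in convex order.
\end{remark}

\section{Conclusion}

The fairness axioms of \citet{JKLW} are one participation constraint among many that single out CMRS. On $L^1$, Theorem \ref{th:main} identifies all such constraints that come from convex risk-averse preferences. On $L^1_+$, every strictly risk-averse preference qualifies under actuarial fairness. We have not obtained an exact criterion on $L^1_+$ for preferences outside expected utility when actuarial fairness or strict risk aversion is dropped.

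\appendix

\section{Proof in Section \ref{sec:frame}}

\begin{proof}[Proof of Lemma \ref{lem:add}]
The ``if'' part is immediate. Conversely, fix $S$. Merging all agents other than $i$ into one fixed agent shows that $A_i^\XX=B_i(X_i)$ for some map $B_i$ on $\cD_S$, whenever $S^\XX=S$. By ZP, $B_i(0)=0$. Take distinct $i,j,k$ and $X,Y,X+Y\in\cD_S$. Compare the two pools that have $(X,Y,S-X-Y)$ and $(X+Y,0,S-X-Y)$ in positions $i,j,k$ and zeros elsewhere. Both allocations sum to $S$, so $B_i(X)+B_j(Y)=B_i(X+Y)$. Setting $X=0$ gives $B_j=B_i$, and the common map is additive. The pool $(S,0,\dots,0)$ gives $B_1(S)=S$.
\end{proof}

\section{Proofs in Section \ref{sec:EU}}

Additive maps on $L^1$ are homogeneous over the rationals. We use the standard fact that an additive map $T$ from $L^1$ to $L^1$ or $\R$ is linear and continuous if it is \emph{positive}, that is, if $TW\ge0$ for $W\ge0$. The next lemma is a variant of Theorem 2 of \citet{JKLW}, with a short proof.

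\begin{lemma}\label{lem:markov}
Let $T:L^1\to L^1$ be additive and positive, with $T1=1$, $TS=S$, and $\E[TX]=\E[X]$ for bounded $X$. Then $\E[TX|S]=\E[X|S]$ for all $X\in L^1$.
\end{lemma}

\begin{proof}
The map $T$ is linear and continuous, so it preserves all expectations. Since $(TY)_+\le T(Y_+)$,
\[
\E[(S-t+\varepsilon TX)_+]\le\E[(S-t+\varepsilon X)_+],\qquad t,\varepsilon\in\R,
\]
with equality at $\varepsilon=0$. If $\p(S=t)=0$, both sides are differentiable at $\varepsilon=0$, and hence $\E[\id_{\{S>t\}}TX]=\E[\id_{\{S>t\}}X]$. These events and $\Omega$ form a $\pi$-system generating $\sigma(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:EU}]
Use the notation \eqref{eq:v}, and let $J=\{v<\infty\}$. Suppose first that $v$ is positively homogeneous. Take a non-constant $S\ge0$ with $\E[S]=1$, and put $T_SX=\E[X]S$. Then $\E[v(T_SX)]=v(\E[X])\le\E[v(X)]$ and $T_S1\ne1$. So the axioms admit a rule other than CMRS.

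Now suppose that $v$ is not positively homogeneous. Take a rule satisfying the axioms, fix $S$, and write $T=T_S$. Then $\E[v(TX)]\le\E[v(X)]$ for all $X\in L^1$. We check the assumptions of Lemma \ref{lem:markov}.

\emph{Step 1: $T1=1$.} For rational $x\in J$, Jensen's inequality gives
\[
v(x\,\E[T1])\le\E[v(x\,T1)]\le v(x).
\]
Small $x$ of both signs give $\E[T1]=1$, so both inequalities are equalities. Suppose that $T1$ is not constant, and choose $\delta\in(0,1)$ such that $T1>1+\delta$ and $T1<1-\delta$ both have positive probability. Equality in Jensen's inequality makes $v$ finite and affine between $x(1-\delta)$ and $x(1+\delta)$, for every non-zero rational $x\in J$. It follows that $J=\R$ and that $v$ is linear on each half-line, a contradiction.

\emph{Step 2: expectations.} Let $X$ be bounded, let $x$ be rational and interior to $J$, and let $t>0$ be rational. Then
\[
v(x)+t\,v'_+(x)\E[TX]\le\E[v(x+tTX)]\le\E[v(x+tX)].
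\]
Letting $t\downarrow0$ yields $v'_+(x)\E[TX]\le v'_+(x)\E[X_+]-v'_-(x)\E[X_-]$. Let $x$ tend to an interior point of $J$ at which $v$ is differentiable. The derivative there is positive, so $\E[TX]\le\E[X]$. Applying this to $-X$ gives equality. If $b<\infty$, then $v$ is Lipschitz, and the same argument applies to all $X\in L^1$.

\emph{Step 3: positivity.} Let $W\ge0$ and $k\in\N$. Since $v(x)\le ax$ for $x\le0$, we have $\E[v(-kTW)]/k\le-a\E[W]$. As $k\to\infty$, the function $v(kx)/k$ increases to $bx_+-ax_-$, with the convention $\infty\cdot0=0$. By monotone convergence,
\[
b\,\E[(TW)_-]-a\,\E[(TW)_+]\le-a\,\E[W].
\]
If $b=\infty$, this gives $TW\ge0$. If $b<\infty$, then $\E[TW]=\E[W]$ by Step 2, so $(b-a)\E[(TW)_-]\le0$. Here $b>a$ because $v$ is not linear, and again $TW\ge0$.

Lemma \ref{lem:markov} and RA now give $TX=\E[X|S]$.
\end{proof}

\section{Proofs in Section \ref{sec:gen}}\label{app:gen}

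\subsection{Proof of Theorem \ref{th:main}}

An acceptable quota-share operator for $S$ can be used as $T_S$ in Lemma \ref{lem:add}, so (a) implies (b). For the rest of this subsection we assume (b).

An \emph{allocation} of $g\in L^1$ is now a vector in $(L^1)^m$ with sum $g$, for any $m\in\N$. It is \emph{comonotonic} if it equals $(f_1(g),\dots,f_m(g))$ for increasing functions $f_j:\R\to\R$ that sum to the identity. We use two known results. Both depend only on distributions, so they hold on any probability space.
\begin{itemize}
\item For every allocation $(Y_j)$ of $g$, there is a comonotonic allocation $(Y_j')$ of $g$ with $Y_j'\lcx Y_j$ for all $j$ \citep{LM94,LR08,FS08}.
\item If $X\lcx Y$, there is a probability kernel $\kappa$ that carries the law of $X$ to the law of $Y$ and satisfies $\int y\,\kappa(x,\mathrm dy)=x$ \citep{S65}.
\end{itemize}
The functions $f_j$ above are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem and dominated convergence, the comonotonic allocations of $g$ with prescribed means form a compact subset of $(L^1)^m$.

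Let $\cT$ be the set of acceptable additive maps from $L^1$ to $L^1$. It is convex, closed under composition, and contains the identity $I$ and all conditional expectations.

\begin{lemma}\label{lem:bound}
There is $M<\infty$ such that every $U\in\cT$ is linear and satisfies $U1=1$, $\E[UX]=\E[X]$ and $\|UX\|\le M\|X\|$ for all $X\in L^1$.
\end{lemma}

\begin{proof}
Take a non-constant $S_0$ with mean one. The map $X\mapsto\E[X]S_0$ is a quota-share operator for $S_0$ that does not fix $1$, so by (b) it is not acceptable. Hence there is $Y$ with $X_0:=\E[Y]S_0\notin K_Y$. By separation, some $Z\in L^\infty$ satisfies
\[
c:=\sup_{X\in K_Y}\E[ZX]<\E[ZX_0].
\]
Since $Y\in K_Y$ and $\E[Y]=\E[X_0]$, the variable $Z$ is not constant. Since $K_Y-L^1_+\subseteq K_Y$, we have $Z\ge0$, and we normalize $\E[Z]=1$. Put $B=\{Z>1\}$ and $\eta=\E[(Z-1)\id_B]>0$.

For $X\in L^1$, let $X^0=X-\E[X]$ and $d=\E[X^0_+]=\E[X^0_-]=\|X^0\|/2$. The centered variable $V=d(\id_B-\p(B))$ satisfies $|V|\le d$. For $x\ge0$ we therefore have
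\[
\E[(\pm V-x)_+]\le(d-x)_+\le\E[(\pm X^0-x)_+],
\]
so $\E[X]+V\lcx X$. If $X\in K_Y$, then $\E[X]+V\in K_Y$, and thus
\[
N(X):=\E[X]+\tfrac\eta2\|X-\E[X]\|\le c\qquad\text{for all }X\in K_Y.
\]

Let $U\in\cT$, $W\ge0$ and $k\in\N$. Then $UY-kUW\succeq Y-kW\succeq Y$. The functional $N$ is continuous and positively homogeneous, so dividing by $k$ and letting $k\to\infty$ gives $N(-UW)\le0$. That is,
\begin{equation}\label{eq:coercive}
\tfrac\eta2\|UW-\E[UW]\|\le\E[UW].
\end{equation}
In particular, the additive functional $X\mapsto\E[UX]$ is positive, so it equals $X\mapsto\E[Z_0X]$ for some $Z_0\in L^\infty$. It is an acceptable quota-share operator for the total $0$. By (b), $\E[UX]=\E[X]$. Applying \eqref{eq:coercive} to $X_+$ and $X_-$ now gives $\|UX\|\le(1+2/\eta)\|X\|$. So $U$ is continuous, and hence linear.

Finally, $X\mapsto U(\E[X])=\E[X]\,U1$ is an acceptable quota-share operator for the total $U1$. By (b) it fixes constants, so $U1=1$.
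\end{proof}

Write $X\sqsubseteq Y$ if $X$ lies in the $L^1$-closure of $\{UY:U\in\cT\}$. By Lemma \ref{lem:bound}, this relation is reflexive and transitive, and its graph is closed in $L^1\times L^1$. Moreover, $X\sqsubseteq Y$ implies
\begin{equation}\label{eq:order}
X\succeq Y,\qquad \E[X]=\E[Y],\qquad\|X\|\le M\|Y\|,\qquad s+tX\sqsubseteq s+tY\quad(s,t\in\R).
\end{equation}
We also have
\begin{equation}\label{eq:strassen}
X\lcx Y\ \Longrightarrow\ X=\Lambda Y\text{ for some }\Lambda\in\cT.
\end{equation}
Indeed, with Strassen's kernel, put $\Lambda W=\int\E[W|Y=y]\,\kappa(X,\mathrm dy)$. Then $\Lambda Y=X$, and $\Lambda W\lcx W$ by Jensen's inequality.

Now fix $S\in L^1$ and $T\in\cT$ with $TS=S$. Put $R_\lambda=(1-\lambda)I+\lambda T\in\cT$ for $\lambda\in[0,1]$, and
\[
\cR=\{X\in L^1:X\sqsubseteq R_\lambda X\text{ for all }\lambda\in[0,1]\}.
\]
This set is closed, contains $S$, and is invariant under the maps $X\mapsto s+tX$.

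\begin{lemma}\label{lem:split}
Let $g\in\cR$. For every allocation $(Y_j)$ of $g$, there is a comonotonic allocation $(Y_j^*)$ of $g$ with $Y_j^*\sqsubseteq Y_j$ and $Y_j^*\in\cR$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of comonotonic allocations $(Y_j')$ of $g$ with $Y'_j\sqsubseteq Y_j$ for all $j$. It is compact, and it is non-empty by comonotonic improvement and \eqref{eq:strassen}. Order $\mathcal A$ componentwise by $\sqsubseteq$. Lower sections are closed, so every chain has a lower bound. By Zorn's lemma, there is $(Y_j^*)\in\mathcal A$ such that every element of $\mathcal A$ below $(Y_j^*)$ is also above it.

Fix $R=R_\lambda$. Since $g\in\cR$, there are $U_k\in\cT$ with $e_k:=g-U_kRg\to0$. For each $k$, the variables $U_kRY_j^*+e_k/m$, $j=1,\dots,m$, form an allocation of $g$ with means $\E[Y_j^*]$. By \eqref{eq:strassen}, a comonotonic improvement of this allocation has components
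\[
\Lambda_{jk}U_kRY_j^*+\Lambda_{jk}e_k/m,\qquad\Lambda_{jk}\in\cT.
\]
The second term tends to $0$ by Lemma \ref{lem:bound}. By compactness, a subsequence of these improvements converges to a comonotonic allocation $(Y_j')$ of $g$, and $Y_j'\sqsubseteq RY_j^*\sqsubseteq Y_j^*$. Thus $(Y_j')\in\mathcal A$, and minimality gives $Y_j^*\sqsubseteq Y_j'\sqsubseteq RY_j^*$. As $\lambda$ was arbitrary, $Y_j^*\in\cR$.
\end{proof}

Call a centered, non-zero $g\in\cR$ \emph{rigid} if every comonotonic allocation $(Y_j)$ of $g$ with components in $\cR$ has the form $Y_j=\E[Y_j]+\theta_jg$, with $\theta_j\ge0$ and $\sum_j\theta_j=1$.

\begin{lemma}\label{lem:rigid}
A rigid $g$ takes exactly two values.
\end{lemma}

\begin{proof}
Define
\[
\tau(X)=\max\{t\ge0:tg\sqsubseteq X-\E[X]\}.
\]
The set on the right contains $0$ and is closed. It is an interval because $\cT$ is convex, and it is bounded by $M\|X-\E[X]\|/\|g\|$. The functional $\tau$ is positively homogeneous, so
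\[
\bar\tau(X)=\inf\Big\{\sum_{j=1}^m\tau(Y_j):m\in\N,\ \sum_{j=1}^mY_j=X\Big\}
\]
is sublinear, with $0\le\bar\tau\le\tau$. Let $(Y_j)$ be an allocation of $g$. Lemma \ref{lem:split} and rigidity give $\theta_j\ge0$, summing to one, with $\theta_jg\sqsubseteq Y_j-\E[Y_j]$. Hence $\bar\tau(g)\ge1$.

By the Hahn--Banach theorem, there is a linear functional $\beta\le\bar\tau$ with $\beta(g)=1$. It is continuous by the bound on $\tau$. Therefore $QX=\E[X]+\beta(X)g$ is a quota-share operator for $g$. If $\beta(X)\ge0$, then $\beta(X)\le\tau(X)$ gives $QX\sqsubseteq X$. If $\beta(X)<0$, apply this to $-X$ and use \eqref{eq:order}. So $Q$ is acceptable, and $Q=\E[\,\cdot\,|g]$ by (b). The range of $Q$ has dimension two, so $g$ takes two values.
\end{proof}

\begin{lemma}\label{lem:binary}
If $g\in\cR$ is centered and takes exactly two values, then $\E[g\,TX]=\E[gX]$ for all $X\in L^1$.
\end{lemma}

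\begin{proof}
Fix $\lambda\in[0,1]$, put $g_\lambda=R_\lambda g$, and take $U_k\in\cT$ with $U_kg_\lambda\to g$. The functionals $\beta_k(X)=\E[g\,U_kX]/\E[g^2]$ are uniformly bounded on $L^1$. Let $\beta$ be a weak$^*$ cluster point, so that $\beta(g_\lambda)=1$. We have
\[
\E[X]+\beta_k(X)g=\E[U_kX|g]\succeq X.
\]
Since $K_X$ is closed, the map $QX=\E[X]+\beta(X)g$ belongs to $\cT$. Consequently
\[
R_\lambda QX=\E[X]+\beta(X)g_\lambda\qquad\text{and}\qquad QR_\lambda X=\E[X]+\beta(R_\lambda X)g
\]
are acceptable quota-share operators for $g_\lambda$ and $g$, respectively. Note that $g_\lambda$ is centered and non-zero. By (b), it takes exactly two values, and
\begin{equation}\label{eq:beta}
\beta(X)=\frac{\E[g_\lambda X]}{\E[g_\lambda^2]},\qquad\beta(R_\lambda X)=\frac{\E[gX]}{\E[g^2]}.
\end{equation}

In particular, $Tg=g_1$ takes two values. If the pair $(g,Tg)$ took three or more values, so would $g_\lambda$ for all but finitely many $\lambda$. Hence $Tg$ is a function of $g$. Being centered, it equals $cg$ for some $c\in\R$, and $c>0$ because no $g_\lambda$ vanishes. From $g\sqsubseteq cg\sqsubseteq g$ we get $g\sqsubseteq c^kg\sqsubseteq g$ for all $k\in\N$. The norm bound in \eqref{eq:order} then forces $c=1$. Thus $g_1=g$, and \eqref{eq:beta} with $\lambda=1$ gives the claim.
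\end{proof}

\begin{lemma}\label{lem:KM}
$S$ lies in the closed linear span of the constants and the rigid variables that are increasing functions of $S$.
\end{lemma}

\begin{proof}
Let $\cC$ be the closed convex cone of centered integrable increasing functions of $S$. Its elements are comonotonic, so $X\mapsto q_X$ is an additive isometry from $\cC$ into $L^1(0,1)$. For $\varepsilon\in(0,1/2]$, put
\[
d_\varepsilon(X)=\int_0^\varepsilon\big(q_X(1-t)-q_X(t)\big)\dd t .
\]
Choose $1/2=\varepsilon_1>\varepsilon_2>\cdots$ tending to $0$ so quickly that $D:=\sum_kd_{\varepsilon_k}$ is finite at $S-\E[S]$. On $\cC$, the functional $D$ is additive, positively homogeneous and lower semicontinuous, and it vanishes only at $0$.

Let $X\in\cC$ with $D(X)\le1$, and let $m_X$ be a median of $X$. Since $d_\varepsilon$ increases with $\varepsilon$,
\[
\int_{(0,\varepsilon_k)\cup(1-\varepsilon_k,1)}|q_X(t)-m_X|\dd t=d_{\varepsilon_k}(X)\le\frac1k\qquad(k\in\N).
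\]
The case $k=1$ gives $|m_X|\le1$. These quantile functions are therefore uniformly bounded on compact subintervals of $(0,1)$, and their integrals near the endpoints are uniformly small. By Helly's selection theorem, they are relatively compact in $L^1(0,1)$. Hence
\[
H=\{X\in\cC\cap\cR:D(X)\le1\}
\]
is compact. It contains a positive multiple of $S-\E[S]$. By the Krein--Milman theorem, the closed convex hull of $H$ is the closed convex hull of its extreme points. By Milman's converse, these points belong to $H$.

It remains to show that a non-zero extreme point $g$ is rigid. Let $(Y_j)$ be a comonotonic allocation of $g$ with components in $\cR$. Then $Y_j^0=Y_j-\E[Y_j]$ belongs to $\cC\cap\cR$, and the numbers $\theta_j=D(Y_j^0)/D(g)$ sum to one. If $\theta_j=0$, then $Y_j^0=0$. So $g$ is a convex combination, with weights $\theta_j>0$, of the points $Y_j^0/\theta_j\in H$. Extremality gives $Y_j^0=\theta_jg$.
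\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Take a rule satisfying the axioms, fix $S$, and let $T=T_S\in\cT$. By Lemma \ref{lem:rigid}, each rigid variable in Lemma \ref{lem:KM} is a positive multiple of $\id_B-\p(B)$, where $B$ has the form $\{S>t\}$ or $\{S\ge t\}$. These events are nested, so together with $\Omega$ they form a $\pi$-system. By Lemma \ref{lem:KM}, they generate $\sigma(S)$ up to null sets. By Lemmas \ref{lem:bound} and \ref{lem:binary}, $\E[\id_B\,TX]=\E[\id_BX]$ for each such $B$ and for $B=\Omega$. Hence $\E[TX|S]=\E[X|S]$, and RA gives $TX=\E[X|S]$.
\end{proof}

\subsection{Remaining Proofs}

Suppose that a quota-share operator $Q$ for $S$ preserves expectations and fixes constants. If $S$ is constant, then $Q=\E[\,\cdot\,|S]$. Otherwise, with $g=S-\E[S]$,
\begin{equation}\label{eq:normal}
QX=\E[X]+\E[ZX]\,g,\qquad Z\in L^\infty,\quad\E[Z]=0,\quad\E[Zg]=1.
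\end{equation}
If $g$ takes two values and $Z$ is a function of $g$, then $Z=g/\E[g^2]$ and $Q=\E[\,\cdot\,|S]$.

\begin{proof}[Proof of Corollary \ref{cor:semi}]
Axioms AF and RF$_p$ imply ZP. The case $p=\infty$ follows from Theorem \ref{th:EU}. For $p=1$, take a centered $g$ with three values and use \eqref{eq:normal} with $Z=(\operatorname{sgn}g-\E[\operatorname{sgn}g])/\|g\|$. Then $|\E[ZX]|\,\|g\|\le\|X-\E[X]\|$, so $\sigma_1(QX)\le\sigma_1(X)$. This gives a rule other than CMRS.

Let $1<p<\infty$. The functional $\E+\sigma_p$ is increasing, convex, lower semicontinuous on $L^1$ and consistent with convex order. Axioms AF and RF$_p$ are IR for the unanimous preference of $\E$ and $\E+\sigma_p$, so it suffices to check (b) of Theorem \ref{th:main}. An acceptable quota-share operator $Q$ satisfies $\E[QX]\le\E[X]$ for all $X$, and therefore preserves expectations. It satisfies $\sigma_p(Q1)=0$, and therefore fixes constants. So we may assume \eqref{eq:normal}.

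Bounded $X$ with $\E[ZX]=\pm1$ show that $g\in L^p$. For any bounded $X$ and small $|\varepsilon|$, acceptability gives
\[
(1+\varepsilon\E[ZX])\,\sigma_p(\pm g)\le\sigma_p(\pm(g+\varepsilon X)),
\]
with equality at $\varepsilon=0$. Differentiating there, we obtain constants $c_1,c_2$ with
\[
Z=\frac{g_+^{p-1}}{\E[g_+^p]}+c_1=-\frac{g_-^{p-1}}{\E[g_-^p]}+c_2 .
\]
Thus $g_+^{p-1}/\E[g_+^p]+g_-^{p-1}/\E[g_-^p]$ is a positive constant. So $g$ takes exactly two values and $Z$ is a function of $g$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RDU}]
We use two standard consequences of the concavity of $h$. First, $\rho(X)\ge\E[v(X)]$. Second, let $X$ equal $x_j$ on the $j$th cell of an ordered finite partition, and let $P_j$ be the total probability of the first $j$ cells. Then
\begin{equation}\label{eq:choquet}
\rho(X)\ge\sum_jv(x_j)\big(h(P_j)-h(P_{j-1})\big),
\end{equation}
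with equality if the $x_j$ are decreasing. Also $h(1/2)>1/2$, since $h$ is not the identity.

Take $B$ with $\p(B)=1/2$, and let $Z=2h(1/2)$ on $B$ and $Z=2-2h(1/2)$ off $B$. With $\bar X=\E[X|\id_B]$, Jensen's inequality and \eqref{eq:choquet} give
\[
v(\E[ZX])\le\E[Zv(\bar X)]\le\rho(\bar X)\le\rho(X).
\]
So $X\mapsto\E[ZX]$ is an acceptable quota-share operator for the total $0$, with $Z\neq1$. This proves the first statement.

Suppose that $a=0$ or $b=\infty$, and let $T=T_S$ come from a rule satisfying all five axioms. Then $v$ is not positively homogeneous. Since $\E[v(x\,T1)]\le\rho(x\,T1)\le v(x)$ for rational $x$, Step 1 of the proof of Theorem \ref{th:EU} gives $T1=1$. For $W\ge0$, we have $\E[v(-kTW)]\le\rho(-kW)\le0$. As in Step 3 of that proof, $b\,\E[(TW)_-]\le a\,\E[(TW)_+]$, so $TW\ge0$. By AF, Lemma \ref{lem:markov} and RA, the rule is CMRS.

Suppose now that $0<a\le b<\infty$. By continuity of $h$, there is $r\in(0,1)$ close to $1$ such that
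\[
\gamma:=\min\{2h(r/2)-h(r),\ 2h(1-r/2)-h(1-r)-1\}>0.
\]
Take disjoint $B_1,B_2$ of probability $r/2$ each, and put $B=B_1\cup B_2$ and $V=\id_{B_1}-\id_{B_2}$. For $X\in L^1$, let $\bar X=\E[X|\id_B]$ and $\delta=\E[VX]/r$. Then $\tilde X:=\E[X|V]=\bar X+\delta V$. By convexity, $v(\tilde X)\ge v(\bar X)+s\delta V$ for some constant $s\ge a$. Apply \eqref{eq:choquet} to $\tilde X$, ordering $B$ and $B^c$ by decreasing values of $\bar X$, and the two halves of $B$ by decreasing values of $\delta V$. This gives $\rho(\tilde X)\ge\rho(\bar X)+a\gamma|\delta|$. Define
\[
QX=\bar X+\frac{a\gamma}{b}\,\delta\,(\id_B-r).
\]
Since $v$ is $b$-Lipschitz, $\rho(QX)\le\rho(\bar X)+a\gamma|\delta|\le\rho(\tilde X)\le\rho(X)$. So $Q$ is an acceptable quota-share operator for $\id_B$ that preserves expectations. It is not the conditional expectation, because $QV\ne0$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex:nonconvex}]
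The functionals $\E+\alpha_\pm/2$ are continuous, increasing and consistent with convex order. So are their maximum and minimum. The linear map $(TX)(\omega)=2\E[X]-X(4-\omega)$ preserves expectations and interchanges $\alpha_+$ and $\alpha_-$, so it is acceptable. It fixes $S=(-1,0,1)$ and differs from $\E[\,\cdot\,|S]=I$. Hence (a) fails.

An acceptable quota-share operator preserves expectations and fixes constants, so to check (b) we may assume \eqref{eq:normal}. Take a centered $V\neq0$ with $\E[ZV]=0$. Then $Q(g+\varepsilon V)=g$. So both $\max\{\alpha_+,\alpha_-\}$ and $\min\{\alpha_+,\alpha_-\}$, evaluated at $g+\varepsilon V$, are minimal at $\varepsilon=0$.

If $g$ has three distinct values, then $\alpha_+$ and $\alpha_-$ are affine in $\varepsilon$ near $0$, with slopes that are not both zero. This contradicts minimality of the maximum or of the minimum. Hence, after relabelling the states, $g$ is a multiple of $(-1,-1,2)$. Near $\varepsilon=0$, the maximum then equals $|g(3)+\varepsilon V(3)|$, so $V(3)=0$. Thus $V$ is a multiple of $(1,-1,0)$ and $Z(1)=Z(2)$. This proves (b).
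\end{proof}

\section{Proofs in Section \ref{sec:pos}}

Here $\cD_S=\{X:0\le X\le S\}$. The map $T=T_S$ of Lemma \ref{lem:add} is additive with non-negative values. Hence it is increasing, $TX\le S$, and $T(rX)=rTX$ for rational $r\in[0,1]$. We write $x\wedge y=\min\{x,y\}$.

\begin{proof}[Proof of Theorem \ref{th:pos}]
CMRS takes values between $0$ and $S^\XX$ and satisfies the axioms. Conversely, take a rule satisfying them. Allocations are non-negative, so AF implies ZP. Fix $S$ and let $T=T_S$.

Let $c>0$ and $X=S\wedge c$. For $0\le t\le c$, we have $\E[TX\wedge t]\le\E[S\wedge t]=\E[X\wedge t]$. For $t>c$, we have $\E[TX\wedge t]\le\E[TX]=\E[X]=\E[X\wedge t]$. As the means are equal and finite, $X\lcx TX$. By WRF, $TX\le c$, so $TX\le S\wedge c$. Then AF gives
\begin{equation}\label{eq:layer}
T(S\wedge c)=S\wedge c\qquad\text{for all }c>0.
\end{equation}

Let $t>0$, and let $W\in\cD_S$ vanish on $\{S>t\}$. For $k\in\N$ and $t_k=t(k+1)/k$,
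\[
\frac{W}{k+1}+\frac{k}{k+1}(S\wedge t_k)\le S\wedge t .
\]
Applying $T$ and \eqref{eq:layer} gives the same inequality with $TW$ in place of $W$. So $TW=0$ on $\{S\ge t_k\}$ for every $k$, and hence on $\{S>t\}$.

In particular, $T(S\id_{\{S\le t\}})\le S\id_{\{S\le t\}}$, and AF turns this into an equality. By additivity, $T$ also fixes $S\id_{\{S>t\}}$. For any $X\in\cD_S$, monotonicity now shows that $T(X\id_{\{S>t\}})$ vanishes on $\{S\le t\}$. Therefore $\id_{\{S\le t\}}TX=T(X\id_{\{S\le t\}})$, and by AF,
\[
\E[\id_{\{S\le t\}}TX]=\E[\id_{\{S\le t\}}X]<\infty\qquad\text{for all }t>0.
\]
Thus $\E[TX|S]=\E[X|S]$, and RA completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Suppose that $b<\infty$ and that $v$ is not linear on any $[0,\delta]$. Let $T=T_S$ come from a rule satisfying the axioms. For $X\in\cD_S$ and $k\in\N$,
\[
v'_+(0)\E[TX]\le k\,\E[v(TX/k)]\le k\,\E[v(X/k)].
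\]
By dominated convergence, the right side tends to $v'_+(0)\E[X]$. Since $v'_+(0)>0$, we get $\E[TX]\le\E[X]$. Applying this to $S-X$ as well gives AF.

For $x\ge0$, write $v(x)=v'_+(0)x+\int_{(0,\infty)}(x-y)_+\,\mu(\mathrm dy)$ with a non-negative measure $\mu$. Suppose that $X\lcx TX$. Then $\Delta(y)=\E[(TX-y)_+]-\E[(X-y)_+]$ is continuous and non-negative. For rational $t\in(0,1]$,
\[
0\ge\E[v(tTX)]-\E[v(tX)]=t\int\Delta(y/t)\,\mu(\mathrm dy).
\]
If $\Delta$ were positive on an interval $(y_1,y_2)\subset(0,\infty)$, then $\mu$ would vanish on all the intervals $(ty_1,ty_2)$. These cover $(0,y_2)$, so $v$ would be linear on $[0,y_2]$. Hence $\Delta=0$ on $(0,\infty)$, and $TX$ has the same distribution as $X$. So WRF holds, and Theorem \ref{th:pos} applies.

Conversely, suppose that $v$ is linear on $[0,\delta]$. Take a non-constant $S$ with values in $[\delta/2,\delta]$. The map $T_SX=S\,\E[X]/\E[S]$ is acceptable on $\cD_S$ and differs from the conditional expectation.

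Finally, suppose that $b=\infty$. Choose $x_k\ge1$ with $v(x_k/k)\ge2^kx_k$, and disjoint events $B_k$ with $\p(B_k)=2^{-k}/x_k$. Put $S=\sum_kx_k\id_{B_k}$, so that $\E[S]=1$. For $X\in\cD_S$, let $\ell(X)$ be the limit of $\E[X|B_k]/x_k$ along a fixed free ultrafilter on $\N$. Then $T_SX=\ell(X)S$ is additive and fixes $S$. If $\ell(X)=0$, clearly $T_SX\succeq X$. If $\ell(X)>0$, then $\E[X|B_k]\ge x_k/k$ for infinitely many $k$. By Jensen's inequality, each such $B_k$ contributes at least $1$ to $\E[v(X)]$. So $\E[v(X)]=\infty$, and again $T_SX\succeq X$. This rule is not CMRS, since $T_S(S\id_{B_1})=0$.
\end{proof}

\end{document}
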